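# The Exact Number of Effective Degrees of Freedom in Genetic Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coarse graining to schemata preserves the form of the equations of genetic dynamics, but with selection the resulting equations do not close. I determine how many variables are needed to close them. For any pattern of epistasis, recombination masks and mutable loci, a merging rule gives the smallest dimension of a family of populations that is preserved for all parameter values. For $N$ bits in continuous time, with one-point crossover, nearest neighbour epistasis and no mutation, this dimension is $2N-1$. In that setting I reduce the evolution of any population of $\chi$ strings exactly to $(N-1)\chi^2$ equations. I also extend Geiringer's theorem to selection of any strength: every population approaches the Markov chains along the string, with a bound that does not involve the fitness values.

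## 1. Introduction

A theory is renormalizable when a manageable set of couplings generates no new ones. In this article I ask which models of selection, mutation and recombination have that property, and how many couplings they need.

Stephens [1] showed that the equations of these models keep their form when strings are coarse grained to schemata. He expanded the solution in tree diagrams of "building blocks", summed the series for one-point crossover on a flat landscape in continuous time, and argued that order-one schemata are the effective variables under weak selection. However, the renormalized fitness of a schema depends on the whole population, so form invariance alone does not reduce the number of equations.

Which coarse grainings are compatible with the separate operators is studied in [2, 3]. Recombination without selection has since been solved [4, 5], as has one-point crossover with a single selected locus [6]. Additive selection is treated in [4], subject to its erratum. For epistatic selection the standard reduction is quasi-linkage equilibrium [7–10], which needs epistasis to be weak compared with recombination.

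Here I obtain three results, none of which needs a small parameter. The first is the exact minimal number of variables for any model. The second extends the flat landscape solution of [1] to arbitrary nearest neighbour landscapes. The third identifies the asymptotic effective variables under strong selection.

Several ingredients come from earlier work. The description of epistasis by a complex of sets of loci, with its associated Gibbs family, is due to Akin [11], who also studied the action of recombination and mutation in this setting. The elementary invariance calculation of Section 3 belongs to that circle of ideas, and I claim no priority for it. Markov chains along a chromosome have been studied without selection in [12, 13]. I also use the Lie bracket method of control theory [14] and Birkhoff's projective diameter [15].

## 2. Genetic Dynamics

Let $\mathcal G$ be the set of strings $x=(x_1,\dots,x_N)$, with $q_i\ge2$ alleles at locus $i$. A population is a probability distribution $P$ on $\mathcal G$. For a set of loci $B$, write $x_B$ for the schema that agrees with $x$ on $B$, and $P(x_B)$ for its probability. A mask $m$ is the set of loci taken from the first parent, and $\bar m$ is its complement. In continuous time,

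$$
\dot P(x)=(f(x)-\bar f)P(x)+\sum_m r_m\big[P(x_m)P(x_{\bar m})-P(x)\big]+\sum_{i,b}\mu_i(b,x_i)P(x^{i\to b}). \tag{1}
$$

Here $\bar f$ is the mean fitness, $r_m\ge0$, and $x^{i\to b}$ is $x$ with its $i$th allele replaced by $b$. The mutation matrix $\mu_i$ has non-negative off-diagonal entries and zero row sums. Since $\dot P(x)\ge-CP(x)$ for some constant $C$, a string that is present stays present.

Time is continuous unless stated otherwise. In the discrete version, a generation consists of proportional selection with weights $e^{f}$, crossover with mask probabilities $p_m$ satisfying $\sum_m p_m\le1$, and mutation acting for unit time.

A *model* is specified by two pieces of data. The first is a *complex* $\Delta$: a collection of sets of loci that contains all single loci and is closed under taking subsets. The allowed landscapes form the space $V(\Delta)$ spanned by the functions of $x_B$, $B\in\Delta$. Modulo constants its dimension is

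$$
d(\Delta)=\sum_{\emptyset\ne B\in\Delta}\ \prod_{i\in B}(q_i-1). \tag{2}
$$

The second is a set $K$ of *events*, namely the allowed masks and the loci that may mutate. A mask *touches* $B$ if $B$ meets both $m$ and $\bar m$. Mutation at $i$ touches $B$ if $i\in B$. For example, the mask $1100$ touches the defining set of ${*}11{*}$ but not that of $11{*}{*}$. An event that touches $B$ touches every set containing $B$.

I assume that every pair of loci is touched by some allowed mask. Geiringer's theorem [16, 5] then applies, in discrete or continuous time: under recombination alone, with every allowed mask in use, $P$ converges to the product of its initial one-locus marginals.

## 3. Closed Coarse-Grained Equations

Summing (1) over the loci outside $B$ gives the form invariant equation of [1],

$$
\begin{aligned}
\dot P(x_B)={}&(f(x_B,t)-\bar f)P(x_B)+\sum_m r_m\big[P(x_{B\cap m})P(x_{B\cap\bar m})-P(x_B)\big]\\
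&+\sum_{i\in B}\sum_b\mu_i(b,x_i)P(x_B^{i\to b}),
\end{aligned}\tag{3}
$$

where $f(x_B,t)$ is the mean fitness of the strings in the schema. This quantity is the obstacle to closure.

To control it, write $P\propto e^{J}$. Up to a term independent of $x$, equation (1) becomes

$$
\dot J=f+\sum_m r_m\Phi_m(J)+\sum_{i,b}\mu_i(b,x_i)\,e^{J(x^{i\to b})-J(x)},\qquad
\Phi_m=\frac{P(x_m)P(x_{\bar m})}{P(x)}-1. \tag{4}
$$

Call two sets of loci *coupled* if one event touches both. Call a complex *closed* if it contains the union of any two coupled members. Intersections of closed complexes are closed, so there is a smallest closed complex $\bar\Delta\supset\Delta$. One finds it by repeatedly merging coupled sets and adding their subsets.

No couplings outside $\bar\Delta$ are ever generated. Indeed, take $J\in V(\bar\Delta)$ and an event, and let $S$ be the union of the members of $\bar\Delta$ that it touches. Then $S\in\bar\Delta$. If the event is mutation at $i$, the difference $J(x^{i\to b})-J(x)$ depends only on $x_S$. If it is a mask, write

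$$J=J_1(x_m)+J_2(x_{\bar m})+J_3(x_S).$$

Summation gives $P(x_m)=e^{J_1}g_1(x_{S\cap m})$ and $P(x_{\bar m})=e^{J_2}g_2(x_{S\cap\bar m})$ for some functions $g_1,g_2$. The factors $e^{J_1}$ and $e^{J_2}$ cancel in $\Phi_m$, which therefore depends only on $x_S$.

Thus the right hand side of (4) lies in $V(\bar\Delta)$, and the Gibbs family

$$\mathcal E(\bar\Delta)=\{P\propto e^J:\ J\in V(\bar\Delta)\}$$

is invariant. If two of its members $P,P'$ have the same marginals on every $B\in\bar\Delta$, then $\sum_x(P-P')(\log P-\log P')=0$, so $P=P'$. Hence on this family the equations (3) with $B\in\bar\Delta$ are a closed system in $d(\bar\Delta)$ independent variables.

The main example is one-point crossover, with rate $r_k$ for the cut between $k$ and $k+1$, when $\Delta$ contains all adjacent pairs. Call an interior locus $k$ a *junction* if it does not mutate and no member of $\Delta$ has loci on both sides of it. The junctions $k_1<\dots<k_n$, together with $k_0=1$ and $k_{n+1}=N$, delimit blocks $I_j=[k_j,k_{j+1}]$.

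Here $\bar\Delta$ consists of the subsets of the blocks. These form a closed complex containing $\Delta$, because each event touches only one block. For the converse, let $S_k$ be the largest member of $\bar\Delta$ touched by cut $k$, which contains $\{k,k+1\}$. If an interior locus $k$ is not a junction, then $S_{k-1}$ and $S_k$ are coupled, either by mutation at $k$ or because both contain a member of $\Delta$ with loci on both sides of $k$. By maximality $S_{k-1}=S_k$, so every block belongs to $\bar\Delta$.

The invariant family therefore consists of the positive populations that equal their block Markov chain

$$
\hat P(x)=P(x_{I_0})\prod_{j=1}^nP(x_{I_j}\mid x_{k_j}). \tag{5}
$$

In particular, take $f=\sum_kf_k(x_k,x_{k+1})$ and no mutation. Every interior locus is a junction and (5) is an ordinary Markov chain. Let $p_k(a,b)$ be the probability of alleles $a,b$ at $k,k+1$, and $\pi_k(a)$ that of $a$ at $k$. Then (3) reads

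$$
\dot p_k(a,b)=\big[L_k(a)+f_k(a,b)+R_{k+1}(b)-\bar f\,\big]p_k(a,b)+r_k\big[\pi_k(a)\pi_{k+1}(b)-p_k(a,b)\big], \tag{6}
$$

with $\bar f=\sum_{k,a,b}f_k(a,b)p_k(a,b)$. The functions $L_k$ and $R_k$ are the conditional means of $\sum_{j<k}f_j$ and $\sum_{j\ge k}f_j$ given $x_k$. By the Markov property they follow from $L_1=R_N=0$ and

$$
\begin{aligned}
L_{k+1}(b)&=\sum_a\frac{p_k(a,b)}{\pi_{k+1}(b)}\big[L_k(a)+f_k(a,b)\big],\\
R_k(a)&=\sum_b\frac{p_k(a,b)}{\pi_k(a)}\big[f_k(a,b)+R_{k+1}(b)\big].
\end{aligned}\tag{7}
$$

So the renormalized landscape is obtained exactly by eliminating one locus at a time.

## 4. Renormalizability

Could a different choice of variables, not necessarily of Gibbs type, do better? Define a *form invariant family* to be a non-empty smooth embedded submanifold of the strictly positive populations that the dynamics maps into itself for every $f\in V(\Delta)$ and all non-negative rates, or probabilities, of the events in $K$. Requiring this for all parameter values excludes trivial answers such as a single fixed point.

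**Result 1.** *In continuous time the smallest dimension of a form invariant family is $d(\bar\Delta)$. In discrete time it is*

$$\prod_{i\in\Omega}q_i-1+\sum_{i\notin\Omega}(q_i-1),$$

*where $\Omega$ is the union of the members of $\Delta$ that have at least two loci.*

Consider continuous time first. Section 3 gives a family of the stated dimension. For the lower bound I construct enough vector fields tangent to an arbitrary form invariant family.

Let $\mathcal M\subset\mathbb R^{\mathcal G}$ be the set of all $J$ for which $P\propto e^J$ lies in the family. Its dimension is one more than that of the family. Selection alone shows that $\mathcal M$ is invariant under translation by $V(\Delta)$, so its tangent spaces at $J$ and $J+h$ coincide for $h\in V(\Delta)$. A single mask alone shows that $\Phi_m$ is tangent to $\mathcal M$.

Fix two strings $a$ and $o$ that differ at every locus. Put $h_\epsilon(x)=\#\{i:x_i\ne o_i\}\log\epsilon$, which lies in $V(\Delta)$. The field $J\mapsto\Phi_m(J+h_\epsilon)$ is then tangent to $\mathcal M$. As $\epsilon\to0$, each marginal is dominated by the term in which the summed loci agree with $o$. The field is rational in $\epsilon$ and $e^J$ and regular at $\epsilon=0$. It therefore converges, with its derivatives, to the tangent field

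$$
F_m(J)=e^{-D_mJ}-1,\qquad D_mJ(x)=J(x)-J(x_m,o_{\bar m})-J(o_m,x_{\bar m})+J(o). \tag{8}
$$

Products and exponentials of functions on $\mathcal G$ are taken pointwise.

For a mutable locus $i$, let $o_i$ mutate to each other allele at rate one. The corresponding field in (4) is $e^{-D_iJ}-q_i\mathbf 1[x_i=o_i]$, where $D_iJ(x)=J(x)-J(x^{i\to o_i})$. Hence $F_i=e^{-D_iJ}-1$ is also tangent.

Let $e_B$ be the indicator function of the schema $a_B$. These functions form the building block basis of [1] at the vertex $a$. They satisfy $e_Be_C=e_{B\cup C}$, and for every event $\nu$,

$$
D_\nu e_B=\begin{cases}e_B&\text{if $\nu$ touches $B$,}\\0&\text{otherwise.}\end{cases} \tag{9}
$$

For $H\subset K$, let $\Delta_H$ be the closure of $\Delta$ using only the events in $H$. Let $\mathfrak g_H$ be the Lie algebra generated by the constant fields $e_B$, $B\in\Delta$, and the fields $F_\nu$, $\nu\in H$. The bracket is $[X,Y]=Y'X-X'Y$, where a prime is the derivative with respect to $J$. All these fields are tangent to $\mathcal M$. Define

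$$\mathcal F_H=\{S\in\Delta_H:\ X(0)=e_S\text{ for some }X\in\mathfrak g_H\}.$$

I claim that *every member of $\Delta_H$ is contained in a member of $\mathcal F_H$.*

The proof is by induction on $|H|$. We have $\Delta\subset\mathcal F_H$. If no event of $H$ touches a member of $\Delta$, then $\Delta_H=\Delta$ and we are done. Otherwise choose a maximal member $S$ of $\mathcal F_H$ that contains a touched member of $\Delta$. The events of $H$ that do not touch $S$ form a proper subset $H_0$. The main step is

$$
B\in\Delta_{H_0}\text{ and $B$ is coupled to $S$ by $H$}\quad\Longrightarrow\quad B\subset S. \tag{10}
$$

By induction we may enlarge $B$ to a member of $\mathcal F_{H_0}$, and it remains coupled to $S$. Choose $X\in\mathfrak g_{H_0}$ and $Y\in\mathfrak g_H$ with $X(0)=e_B$ and $Y(0)=e_S$. By (9), the generators of $\mathfrak g_{H_0}$ are unchanged by translation along $e_S$, and hence so is $X$. In particular $X(te_S)=e_B$ and $X'e_S=0$.

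Let $\nu\in H$ touch both sets, and put $Z=[X,F_\nu]+X$. At $J=te_S$ we have $F_\nu=(e^{-t}-1)e_S$, so $X'F_\nu=0$, while $F_\nu'X=-e^{-te_S}e_B$. Therefore

$$
Z(te_S)=(1-e^{-t})\,e_{B\cup S}. \tag{11}
$$

It follows that $Z(0)=0$ and $[Y,Z](0)=Z'(0)e_S=e_{B\cup S}$. Since $B\cup S\in\Delta_H$, we get $B\cup S\in\mathcal F_H$. The maximality of $S$ proves (10).

Now let $\Gamma$ consist of $\Delta_{H_0}$ and all subsets of $S$. Suppose that $\nu\in H$ touches two members of $\Gamma$. If $\nu$ touches $S$, both lie in $S$, by definition or by (10). If it does not, then $\nu\in H_0$ and neither lies in $S$, so both belong to $\Delta_{H_0}$. In either case their union is in $\Gamma$. Thus $\Gamma$ is closed for $H$, and $\Delta_H\subset\Gamma$. Every member of $\Gamma$ lies in $S$ or in a member of $\mathcal F_{H_0}\subset\mathcal F_H$, which proves the claim.

Take $H=K$. For every maximal $S\in\bar\Delta$, the function $e_S$ is the value at $0$ of a smooth field tangent to $\mathcal M$. As the string $a$ varies, these functions span $V(\bar\Delta)$. So there are $d(\bar\Delta)+1$ tangent fields that are linearly independent at $0$, and therefore near $0$.

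By Geiringer's theorem the closure of $\mathcal M$ contains an additive function. By translation it contains $0$. The fields are thus independent at some point of $\mathcal M$, and $\dim\mathcal M\ge d(\bar\Delta)+1$, as required.

In discrete time, each operator preserves the populations $P(x_\Omega)\prod_{i\notin\Omega}P(x_i)$, which gives the upper bound. For the lower bound, all the fields above are still tangent, as one sees by taking small parameters. In addition, for two masks $m,l$ and small $p,p'\ge0$, the manifold $\mathcal M$ contains

$$J+\log(1+p\Phi_m+p'\Phi_l).$$

Let $\psi$ be any smooth function that vanishes on $\mathcal M$ near $J$. The mixed derivative at $p=p'=0$ gives $\psi''(\Phi_m,\Phi_l)=\psi'(\Phi_m\Phi_l)$. Differentiating $\psi'(\Phi_m)=0$ along $\Phi_l$ gives $\psi''(\Phi_m,\Phi_l)=-\psi'(\Phi_m'\Phi_l)$. Hence $\Phi_m\Phi_l+\Phi_m'\Phi_l$ is tangent, and so is its limit

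$$G_{ml}=F_mF_l-e^{-D_mJ}D_mF_l .$$

Repeat the induction with the fields $G_{ml}$, $m,l\in H$, added to the generators. Two sets now also count as coupled when each is touched by some mask of $H$. There are two new cases.

First, in (10) it may happen that $m$ touches $S$ but not $B$, while $l$ touches $B$ but not $S$. Then

$$G_{ml}(te_S+ue_B)=(e^{-t}-1)(e^{-u}-1)e_{B\cup S},$$

so $Z=[X,G_{ml}]$ again satisfies (11).

Second, two members of $\Gamma$ may be touched by different masks. If some mask of $H$ touches $S$, both members lie in $S$ by (10). Otherwise both masks are in $H_0$, and the union is in $\Delta_{H_0}$.

Under the new rule all sets with at least two loci are coupled, so the closure of $\Delta$ consists of the subsets of $\Omega$ and the single loci. This completes the proof of Result 1.

As an illustration, $N$ bits with nearest neighbour epistasis, one-point crossover and no mutation need exactly $2N-1$ variables. The count becomes $2^N-1$ if we add all next-nearest neighbour interactions, or all two-point masks, or mutation at every locus, or if we pass to discrete generations. In those models no form invariant reduction exists. In the block models of Section 3 with $n$ junctions, the count is $\sum_j2^{|I_j|}-2n-1$.

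## 5. Results for Arbitrary Populations

A given population need not lie in $\mathcal E(\bar\Delta)$. For one-point crossover the family nevertheless governs both the transient and the asymptotic dynamics.

Consider first a nearest neighbour landscape without mutation. Let the initial population consist of any strings $x^1,\dots,x^\chi$, in proportions $w_\alpha>0$.

**Result 2.** *Solve (6) and (7) on the alphabet $\{1,\dots,\chi\}$, with landscape $f_k(x_k^\alpha,x_{k+1}^\beta)$ and initial values $p_k(\alpha,\beta)=w_\alpha\delta_{\alpha\beta}$. Put $T_k(\alpha,\beta)=p_k(\alpha,\beta)/\pi_k(\alpha)$. Then for every schema and all $t\ge0$,*

$$
P(x_B,t)=\pi_1^{\mathsf T}\,\Theta_1T_1\Theta_2\cdots T_{N-1}\Theta_N\,\mathbf 1 . \tag{12}
$$

*Here $\Theta_i$ is the diagonal matrix with entries $\mathbf 1[x_i^\alpha=x_i]$ if $i\in B$, and the identity otherwise.*

To see this, run (1) on strings of founder labels $(\alpha_1,\dots,\alpha_N)$, giving each the fitness of $(x_1^{\alpha_1},\dots,x_N^{\alpha_N})$. The map from labels to alleles preserves fitness and acts locus by locus. It therefore commutes with selection and crossover, and carries solutions to solutions.

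The initial labelled population gives weight $w_\alpha$ to $(\alpha,\dots,\alpha)$. This is a Markov chain whose transition matrices are the identity, so it is a limit of positive Markov chains. The latter remain Markov chains by Section 3. The set of all Markov chains is compact and solutions depend continuously on initial data, so the labelled population is a Markov chain at all times.

Every $\pi_k(\alpha)$ stays positive, because the string $(\alpha,\dots,\alpha)$ stays present. The pair marginals are therefore the unique solution of (6) and (7). Summing the chain over the labels compatible with $x_B$ gives (12).

There are $(N-1)\chi^2$ unknowns, and their time derivatives can all be evaluated in $O(N\chi^2)$ operations. For a flat landscape,

$$T_k=e^{-r_kt}I+(1-e^{-r_kt})\,\mathbf 1w^{\mathsf T}.$$

Expanding (12) with $r_k=p_c/(N-1)$ then recovers the summed diagrammatic series of [1]. With selection the product structure survives and only the matrices $T_k$ and the vector $\pi_1$ change.

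Sometimes (6) can be integrated in elementary terms. Take alleles $\pm1$, arbitrary couplings $f=\sum_ks_kx_kx_{k+1}$, rates $r_k>0$ and a uniform initial population. Substituting $p_k(a,b)=(1+c_kab)/4$ gives $\dot c_k=s_k(1-c_k^2)-r_kc_k$. With $\omega_k^2=s_k^2+r_k^2/4$, the solution is

$$
P(x,t)=2^{-N}\prod_k\big(1+c_k(t)x_kx_{k+1}\big),\qquad
c_k(t)=\frac{s_k\tanh\omega_kt}{\omega_k+\tfrac12r_k\tanh\omega_kt}. \tag{13}
$$

The limiting Gibbs coupling $J_k=\operatorname{artanh}c_k(\infty)$ obeys $\sinh2J_k=2s_k/r_k$. The quasi-linkage equilibrium formula $J_k\simeq s_k/r_k$ [7, 10] is its first-order approximation.

I now turn to long times. Take any of the block models of Section 3, with all $r_k>0$. Epistasis within a block is arbitrary, and every locus other than the junctions may mutate. The landscape may also be any bounded continuous function of time with values in $V(\Delta)$.

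For a junction $k$ and an allele $c$, regard $Q(u,v)=P(u,c,v)$ as a matrix indexed by the flanks $u=x_{<k}$ and $v=x_{>k}$. When $P>0$, define $y_{k,c}\ge1$ by

$$
y_{k,c}^2=\max_{u,u',v,v'}\frac{Q(u,v)\,Q(u',v')}{Q(u,v')\,Q(u',v)}. \tag{14}
$$

The logarithm of (14) is Birkhoff's projective diameter of $Q$. Let $\|\cdot\|$ denote total variation distance. In (5), set $\hat P(x)=0$ if one of the conditioning alleles is absent.

**Result 3.** *For every initial population, $\|P-\hat P\|\to0$ as $t\to\infty$. If the initial population is strictly positive, then*

$$
\int_0^\infty\|P-\hat P\|\,dt\ \le\sum_{\text{junctions }k}\ \sum_c\frac{y_{k,c}(0)-1}{r_{k-1}+r_k}. \tag{15}
$$

The right hand side contains neither the fitness values nor the mutation rates.

Suppose first that $P(0)>0$, and fix $k$ and $c$. Write $y=y_{k,c}$, $\pi=\pi_k(c)$ and $\rho=r_{k-1}+r_k$, and let $*$ denote a summed index. Equation (1) can be put in the form

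$$
\dot Q(u,v)=\sum_wA(u,w)Q(w,v)+\sum_z\tilde A(v,z)Q(u,z)+\rho\,Q(u,*)Q(*,v), \tag{16}
$$

where the time dependent matrices $A$ and $\tilde A$ have non-negative off-diagonal entries.

Indeed, at fixed $c$ the fitness is a function of $u$ plus a function of $v$, so selection and all loss terms are diagonal. Each mutation acts on one index. A cut $j\le k-1$ contributes $r_jP(u_{\le j})\sum_wQ(w,v)$, summed over the $w$ that agree with $u$ beyond $j$. For $j=k-1$ this is $r_{k-1}P(u)Q(*,v)$. Since $P(u)\ge Q(u,*)$, we can extract $r_{k-1}Q(u,*)Q(*,v)$ and leave a non-negative contribution to $A$. The cuts $j\ge k$ are treated symmetrically.

Take indices that attain the maximum in (14), and differentiate the logarithm of their cross ratio. The index $u$ maximizes $Q(\cdot,v)/Q(\cdot,v')$, so

$$\sum_wA(u,w)\left[\frac{Q(w,v)}{Q(u,v)}-\frac{Q(w,v')}{Q(u,v')}\right]\le0 .$$

The term $w=u$ vanishes, which is why selection drops out. The same reasoning applies to $u'$, $v$ and $v'$. Hence the first two terms of (16) cannot increase the maximal cross ratio.

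For the last term, put

$$g(u,v)=\frac{\pi\,Q(u,v)}{Q(u,*)Q(*,v)},\qquad \lambda=\frac{g(u,v)}{g(u,v')},\qquad\lambda'=\frac{g(u',v')}{g(u',v)}.$$

Then $\lambda\lambda'=y^2$. Each of $\lambda,\lambda'$ is the largest ratio of two conditional distributions of the left flank, so both are at least one. Summing $Q(u,v)Q(w,z)\le y^2Q(u,z)Q(w,v)$ over $w$ and $z$ shows that $g\le y^2$ everywhere. The contribution of the last term of (16) is therefore

$$
-\rho\pi\left[\frac{\lambda-1}{g(u,v)}+\frac{\lambda'-1}{g(u',v')}\right]\le-\rho\pi\,\frac{\lambda+\lambda'-2}{y^2}\le-2\rho\pi\,\frac{y-1}{y^2}.
$$

Now $2\log y$ is a maximum of finitely many $C^1$ functions. It is locally Lipschitz, and at almost every time its derivative equals that of a maximizing function. We conclude that, almost everywhere,

$$
\dot y\le-\rho\,\pi\,(1-1/y). \tag{17}
$$

Integrating (17), and also applying it to $(y-1)e^y$, gives

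$$
\int_0^\infty\pi\,(1-1/y)\,dt\le\frac{y(0)-1}{\rho},\qquad
y(t)-1\le(y(0)-1)\,e^{y(0)-1}\,e^{-\rho\int_0^t\pi\,ds}. \tag{18}
$$

It remains to relate $y$ to total variation. Consider the conditional distributions of $u$ given $(c,v)$ and given $(c,v')$. Their two maximal ratios have product at most $y^2$, so one distribution is at most $y$ times the other. Their overlap is then at least $1/y$, and their distance at most $1-1/y$. Averaging over $v$, $v'$ and $c$ shows that $P$ lies within $\sum_c\pi_k(c)(1-1/y_{k,c})$ of

$$C_kP(x)=P(x_{\le k})\,P(x_{>k}\mid x_k).$$

For $1\le j\le n+1$ define

$$P^{(j)}(x)=P(x_{\le k_j})\prod_{l=j}^nP(x_{I_l}\mid x_{k_l}),$$

so that $P^{(1)}=\hat P$ and $P^{(n+1)}=P$. The distributions $P^{(j+1)}$ and $P^{(j)}$ arise from $P$ and $C_{k_j}P$ by taking the marginal on $[1,k_{j+1}]$ and applying the same stochastic kernel. Neither operation increases total variation. Hence

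$$
\|P-\hat P\|\le\sum_{\text{junctions }k}\ \sum_c\pi_k(c)\,(1-1/y_{k,c}). \tag{19}
$$

Together with (18) this proves (15).

Each term in (19) also tends to zero. If $\int_0^\infty\pi\,dt=\infty$, then $y\to1$ by (18). If the integral is finite, then $\pi\to0$, because $\dot\pi$ is bounded.

Finally, suppose that $P(0)$ has zeros. Let $\mathcal G'$ be the set of strings obtainable from its support by crossovers and by mutations of positive rate. The solution stays supported in $\mathcal G'$. The gain terms in (1) are non-negative, so induction on the number of operations shows that every string of $\mathcal G'$ is present for all $t>0$. Being closed under all one-point crossovers, $\mathcal G'$ is a product set. We may therefore delete the absent alleles and apply the argument from $t=1$. This completes the proof of Result 3.

It follows that every equilibrium and every periodic orbit has exactly the form (5). By (18), the approach is exponentially fast whenever the allele frequencies at the junctions stay bounded away from zero. Convergence to a family is the appropriate statement here, since constant selection with one-point crossover can already produce limit cycles on three loci [17].

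## 6. Conclusions

The form invariance of the schema equations becomes a true reduction once the couplings generated by the genetic operators are included. These couplings are found by merging sets of loci touched by a common event, and no other smooth family that works for all parameter values has fewer dimensions.

For one-point crossover and nearest neighbour selection without mutation, the effective degrees of freedom are the adjacent order-two schemata. On founder labels they give the exact transient of any population. On the alleles themselves they describe its long-time behaviour, however strong the selection.

Two questions remain open. I have not shown that $\mathcal E(\bar\Delta)$ attracts all populations for general masks. Nor does Result 1 say how well (6) approximates the dynamics when weak mutation or rare double crossovers make an exact reduction impossible.
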